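\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\MA}{\mathbf{MA}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\con}{\mathfrak{c}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Martin's Axiom and the projective hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the fragments of Martin's Axiom obtained by bounding the
descriptive complexity of the forcing notion. A forcing notion is
$\Sigma^1_n$ if its set of conditions, its order and its incompatibility
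relation are boldface $\Sigma^1_n$ sets; similarly for $\Pi^1_n$. Judah and
Shelah \cite{JuSh} introduced $\MA(\Sigma^1_1)$ and proved it consistent with
$\con>\aleph_1$ and a Souslin tree. Starting from a weakly compact cardinal,
Bagaria and Bosch \cite{BaBo}, \cite{Bo} did the same for the conjunction of
all the axioms $\MA(\Sigma^1_n)$. These results distinguish the definable
fragments from $\MA$. We settle the problem of distinguishing them from each
other, and we need no large cardinals (see \ref{final}):
\begin{quote}
\em For every $n\geq1$ it is consistent relative to ZFC that $\con=\aleph_2$,
$\MA(\Sigma^1_n)$ holds, and $\MA_{\omega_1}(Q)$ fails for a
$\sigma$-centered $\Pi^1_n$ forcing notion $Q$.
\end{quote}
That $\MA(\Sigma^1_1)$ does not imply $\MA(\Sigma^1_2)$ can be read off
\cite{JuSh}, by preserving a $\Delta^1_2$ Souslin tree of $L$. For $n\geq2$ we
know of no earlier separation, from any hypothesis. For fragments defined by
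chain conditions see \cite{Ba} and \cite{Pe}.

In Section 2 we assume that projective definitions are sufficiently absolute.
A definability argument then suffices. It gives the case $n=1$, and it shows
that the hierarchy does not collapse in the presence of Woodin cardinals (see
\ref{absolute}).

In Section 3 we prepare a ground model with a forest of Kurepa branches. By
choosing which branches are coded by reals we control a $\Sigma^1_{n+1}$ set.
This gives the case $n=2$ (see \ref{two}). Coding a set at a prescribed
projective level, invisibly to the lower levels, is an idea of Harrington
(see \cite{KaLy}), and our use of alternating trees is like Marker's
\cite{Ma}.

For $n\geq3$ a $\Sigma^1_n$ definition may change its meaning along an
iteration, and already $\Sigma^1_2$ ccc forcing notions may have a non-ccc
product \cite[\S7]{JRS}. Section 4 supplies the absoluteness and amalgamation
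that we need. It uses Robinson's infinite forcing \cite{Ro}, in the form
developed for ccc forcing notions by Ros{\l}anowski and Shelah \cite{RoSh}.
The model for $n\geq3$ is built in Section 5 (see \ref{main}).

\medskip
\noindent{\bf Notation:} We follow \cite{Je}; stronger conditions are smaller.
$\MA_\kappa(Q)$ says that any $\kappa$ dense subsets of $Q$ are met by a
filter. $\MA(\Sigma^1_n)$ asserts this for all $\kappa<\con$ and all ccc
$\Sigma^1_n$ forcing notions $Q$. A model is {\em $\Sigma^1_n$-correct} in a
larger one if they agree on $\Sigma^1_n$ statements about its reals.

For complete Boolean algebras, $B\lessdot B'$ means that $B$ is a complete
subalgebra of $B'$. The {\em projection} of $p\in B'$ to $B$ is
$h(p)=\min\{b\in B:p\leq b\}$. We identify two-step iterations with their
completions and treat canonical embeddings as inclusions. The {\em direct
limit} of a $\lessdot$-chain is the completion of its union. The chain is
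{\em regular} if at each limit index the direct limit of the earlier terms is
a complete subalgebra of the current one. By the theorem on finite support
iterations, the direct limit of a regular chain of ccc algebras is ccc.

If $B\lessdot B'$ and $B\lessdot C$, the {\em amalgam} $B'\otimes_BC$ is
$B*(B'/\dot G\times C/\dot G)$. The nonzero elements $p\wedge c$, for
$p\in B'$ and $c\in C$, are dense in it, and
\[p\wedge c\neq0\quad\mbox{ if and only if }\quad h(p)\wedge c\neq0.
\tag{$\otimes$}\]
In particular the projection of $p$ to $C$ is $h(p)$. Amalgams are
associative, preserve $\lessdot$ and commute with direct limits in each
factor.

\section{Absolute forcing notions}

We begin with some facts used throughout, and then prove the separation under
an absoluteness hypothesis. Fix $n\geq1$. By means of universal sets, each
real $e$ codes a triple $(Q_e,\leq_e,\perp_e)$ of $\Sigma^1_n$ relations. Call
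$e$ {\em good} if $\leq_e$ is a preorder on the nonempty set $Q_e$ and
$\perp_e$ is its incompatibility relation.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Let $M_0$ be $\Sigma^1_n$-correct in $M_1$, and let $e\in M_0$ be good
in $M_1$. Then $e$ is good in $M_0$, and $Q_e^{M_0}=Q_e^{M_1}\cap M_0$ with
the same order and incompatibility. A set which is countable in $M_0$ is a
maximal antichain of $Q_e^{M_0}$ if and only if it is one of $Q_e^{M_1}$.
\item Given $\kappa\geq\omega$ dense subsets of a ccc forcing notion, there is
a family $\A$ of at most $\kappa$ maximal antichains such that every linked
subset of $\bigcup\A$ meeting all members of $\A$ generates a filter meeting
the dense sets.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Goodness is the universal closure of a Boolean combination of $\Sigma^1_n$
formulas. Maximality of a countable antichain says that no member of $Q_e$ is
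$\perp_e$ to all its elements, which is $\Pi^1_n$.

2) Start with a maximal antichain inside each dense set. Close off so that for
all $p,q\in\bigcup\A$ some member of $\A$ consists of conditions which either
extend both $p,q$ or are incompatible with one of them.
\end{proof}

The next forcing notion is ${\mathbb Q}^A$ of \cite{RoSh}, with witnesses added
to the conditions to lower its complexity.

\begin{proposition}\label{sep}
For every $\Sigma^1_{n+1}$ set $S\subseteq2^\omega$ there is a
$\sigma$-centered $\Pi^1_n$ forcing notion $Q^S$ such that
$\MA_{\omega_1}(Q^S)$ implies: for every $Z\subseteq2^\omega$ of size
$\aleph_1$ there is an $F_\sigma$ set $F$ with $F\cap Z=S\cap Z$.
\end{proposition}

\begin{proof}
Let $S$ be the projection of a $\Pi^1_n$ set $E$. A condition is a triple
$(k,f,w)$, where $k<\omega$, $f:2^{<k}\to2$ and $w\subseteq E$ is finite. Put
$(k',f',w')\leq(k,f,w)$ if $w\subseteq w'$ and
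\[f\subseteq f'\quad\mbox{and}\quad f'(z\rest i)=1\ \mbox{ whenever }
(z,y)\in w,\ k\leq i<k'.\]
For $k\leq k'$ the displayed requirement is equivalent to compatibility. So
$Q^S$ is $\Pi^1_n$, and it is clearly $\sigma$-centered. For $z\in S$, densely
many conditions have a pair $(z,y)$ in $w$. For $z\notin S$ and $l<\omega$,
densely many have $f(z\rest i)=0$ for some $i>l$. Meet these sets for all
$z\in Z$, let $f$ be the resulting function, and put
$F=\{z:(\forall^\infty i)\,f(z\rest i)=1\}$.
\end{proof}

We shall use the following standard fact (see \cite{JuSh}, \cite{BlSh},
\cite{BrFi}).

\begin{lemma}\label{restrict}
Let $M_0\subseteq M_1$ be transitive models of enough set theory, and let
$\langle P^i_\alpha,\dot Q^i_\alpha\rangle\in M_i$ $(i=0,1)$ be finite support
iterations of the same length. Suppose that whenever a $P^1_\alpha$-generic
$G^1$ over $M_1$ restricts to a $P^0_\alpha$-generic $G^0$ over $M_0$, the
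iterand $Q^0_\alpha$ is trivial, or is a suborder of $Q^1_\alpha$ with the same
incompatibility whose maximal antichains in $M_0[G^0]$ are maximal in
$Q^1_\alpha$. Then every generic for the second iteration over $M_1$ restricts,
coordinate by coordinate, to a generic for the first over $M_0$.\qed
\end{lemma}

A {\em $\Sigma^1_n$-iteration} is a finite support iteration $P$ with iterands
$Q_{\dot e_\alpha}$, where $\dot e_\alpha$ is forced to be good and
$Q_{\dot e_\alpha}$ to be ccc. We use nice names for reals, both for the
$\dot e_\alpha$ and in conditions. A set $X$ of coordinates is {\em
self-contained} if for $\alpha\in X$ the name $\dot e_\alpha$ hereditarily
mentions only coordinates in $X$. Let $P_X$ be the iteration which uses
$\dot e_\alpha$ for $\alpha\in X$ and is trivial elsewhere.

Suppose that $\Sigma^1_n$ statements are absolute between any generic extension
and its further generic extensions. Induction with \ref{basic}(1) and
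\ref{restrict} shows that $P_X$ is well defined and is a complete suborder of
$P$. By the ccc, every condition and every nice name for a real comes from
$P_X$ for a countable self-contained $X$. Moreover, if
$\lambda=\lambda^{\aleph_0}$ is regular, \ref{basic} and the usual bookkeeping
give a $\Sigma^1_n$-iteration of length $\lambda$ forcing $\MA(\Sigma^1_n)$
and $\con=\lambda$.

\begin{theorem}\label{absolute}
Assume CH and let $\lambda=\lambda^{\aleph_0}>\aleph_1$ be regular. Suppose
that $n=1$, or that there is a proper class of Woodin cardinals. Then some ccc
extension satisfies $\con=\lambda$, $\MA(\Sigma^1_n)$, and
$\neg\MA_{\omega_1}(Q)$ for a $\sigma$-centered $\Pi^1_n$ forcing notion $Q$.
\end{theorem}

\begin{proof}
From the Woodin cardinals we use the following result of Martin, Steel and
Woodin (see \cite{St}). For each projective formula $\varphi$ and cardinal
$\mu$ there is a tree projecting to $\{x:\varphi(x)\}$ in all extensions by
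forcing of size $<\mu$; consequently projective statements are generically
absolute. For $n=1$ we use the theorems of Mostowski and Shoenfield instead.

Call a countable transitive model $N$ of a fixed large finite fragment of ZFC
{\em reliable} if, for $j\leq n$, every $\Pi^1_j$ statement which holds in a
set generic extension $N[g]$ is true. All such $N[g]$ are then
$\Sigma^1_n$-correct. Reliability is $\Pi^1_n$ in the codes, so it persists to
generic extensions of $V$.

The collapse of a countable elementary submodel of a sufficiently correct
$V_\eta$ is reliable. For $n=1$ this is clear. Otherwise, if
$N[g]\models\varphi(x)$ then $x$ is in the projection of the collapse of a tree
for $\varphi$, and hence in the projection of the tree itself.

Let $P$ be a $\Sigma^1_n$-iteration forcing $\MA(\Sigma^1_n)$ and
$\con=\lambda$. Let $S$ be $\Sigma^1_{n+1}$ but not $\Pi^1_{n+1}$. Its
reinterpretation in the extension has the same trace on $V$. By CH and
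\ref{sep}, it suffices to refute the assumption that some $p$ forces
$\dot F\cap V=S\cap V$ for an $F_\sigma$ set $\dot F$.

Take a countable self-contained $X$ such that $p$ and the name for a code of
$\dot F$ come from $P_X$. After collapsing $X$ to an ordinal, these two objects
and $\bar e=\langle\dot e_\alpha:\alpha\in X\rangle$ are hereditarily
countable. We claim that $x\notin S$ if and only if
\begin{quote}
some reliable $N$ contains $x,\bar e,p,\dot F$ as hereditarily countable sets
and satisfies ``$\bar e$ defines a $\Sigma^1_n$-iteration in which
$p\Vdash x\notin\dot F$''.
\end{quote}
If $x\notin S$, collapse an elementary submodel. Conversely, given $N$, let
$G\ni p$ be $P_X$-generic over $V$. By reliability, \ref{basic}(1) and
\ref{restrict}, $G$ restricts to a generic over $N$ which contains $p$ and
gives $\dot F$ the same code. So $x\notin\dot F^G$, and $x\notin S$. Thus the
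complement of $S$ is $\Sigma^1_{n+1}$, a contradiction.
\end{proof}

\section{A forest of Kurepa branches}

From now on $V=L$, $n\geq2$ and $m=n-1$. We introduce a variant of Stewart's
forcing for adding a Kurepa tree, in which the branches themselves are arranged
in a tree of finite height.

Let $I=\omega_3^{\leq n}$. Its elements are {\em nodes}, and the immediate
extensions of a node are its {\em children}. The {\em height} of $v$ is
$n-|v|$. The nodes of length $1$, that is of height $m$, are {\em roots}. A
{\em subtree} is a nonempty subset of $I$ closed under initial segments. A
{\em forest} is a subtree which belongs to $L$ and has size at most $\aleph_2$.
For $\bar x\in(2^\delta)^{\leq n}$ and $\gamma\leq\delta$, let $\bar x|\gamma$
be the result of restricting each entry to $\gamma$.

\begin{definition}
A condition in $\K$ is a pair $(\langle K_\gamma:\gamma\leq\delta\rangle,f)$,
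where $\delta<\omega_1$ and:
\begin{description}
\item[(a)] $K_\gamma\subseteq(2^\gamma)^{\leq n}$ is countable and closed under
initial segments, $K_0=(2^0)^{\leq n}$, and
$K_{\gamma+1}=\{\bar x\in(2^{\gamma+1})^{\leq n}:\bar x|\gamma\in K_\gamma\}$
for $\gamma<\delta$;
\item[(b)] if $\gamma<\gamma'\leq\delta$ and $\bar x\in K_{\gamma'}$ then
$\bar x|\gamma\in K_\gamma$, and whenever $(\bar x|\gamma)\conc y\in K_\gamma$
there is $x\supseteq y$ with $\bar x\conc x\in K_{\gamma'}$;
\item[(c)] $f$ maps a countable subtree of $I$ into $K_\delta$, preserving
lengths and initial segments.
\end{description}
A stronger condition end-extends the sequence, and its function $f'$ satisfies
$f'(v)|\delta=f(v)$ for all $v\in{\rm dom}(f)$. For a forest $A$, $\K_A$
consists of the conditions with ${\rm dom}(f)\subseteq A$.
\end{definition}

Let $g$ be $\K$-generic, and put $W=L[g]$, $g_A=g\cap\K_A$ and $W_A=L[g_A]$.
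The generic gives $K=\langle K_\gamma:\gamma<\omega_1\rangle$. A {\em branch}
is an $\bar x\in(2^{\omega_1})^{\leq n}$ with $\bar x|\gamma\in K_\gamma$ for
all $\gamma$. For each node $v$ the values $f(v)$ build a branch $b_v$, and by
density distinct nodes get distinct branches.

\begin{lemma}\label{kurepa}
\begin{enumerate}
\item $\K$ is $\sigma$-closed and $\aleph_2$-cc, and restricting $f$ to $A$ is
a projection onto $\K_A$.
\item In every ccc extension of $W$ the only branches are the $b_v$.
\item If $P\in W_A$ is ccc in $W$ and $G$ is $P$-generic over $W$, then $W[G]$
and $W_A[G]$ have the same reals, and $b_v\in W_A[G]$ if and only if $v\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) At a limit height take the limits of the values $f(v)$ and add countably
many sequences to satisfy (b). Each of these is found by applying (b) $\omega$
times. Conditions with the same first coordinate and compatible functions are
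compatible, so CH gives the chain condition. Finally, (b) lets us lift $f$ to a
higher level, by induction on the length of a node, even when the lifting on
$A$ is prescribed.

2) This is the usual argument that a generic Kurepa tree has no Aronszajn
subtree (cf.\ \cite{To1}). Suppose that a condition of a ccc forcing forces
$\dot x$ to be a branch different from every $b_v$. Let $Z\in W$ be the set of
possible values of the $\dot x|\gamma$. Then $Z$ meets every $K_\gamma$ and is
closed under restrictions. By the ccc, for each $v$ there is $\gamma$ with
$b_v|\gamma\notin Z$.

Let $k\in\K$ force these properties of $\dot Z$. Take a countable elementary
submodel $N$ containing $k,\dot Z$, and an $N$-generic descending sequence
below $k$. Put $\delta=N\cap\omega_1$ and let $K_\delta$ consist of just the
limits $f(v)$ for $v\in N\cap I$. Clause (b) holds because it is dense to
supply a new child through a prescribed $y$. The resulting lower bound forces
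$\dot Z\cap K_\delta=\emptyset$, a contradiction.

3) Nice names for reals are countable, so they lie in $W_A$. By the product
lemma, $b_v\in W_A[G]$ implies $b_v\in W_A$. Let $v\notin A$, let $\tau$ be a
$\K_A$-name for a member of $2^{\omega_1}$, and let $k$ have height $\delta$
and $v$ in its domain. Extend the restriction of $k$ to decide $\tau(\delta)$.
Then lift $k$ so that the last entry of $b_v$ takes the other value at
$\delta$. Hence $b_v\notin W_A$.
\end{proof}

\begin{definition}
Let $A$ be a subtree. By induction on height, a nonempty $v\in A$ is {\em
positive in $A$} if it has a child in $A$ which is negative in $A$, and {\em
negative in $A$} otherwise. This is the {\em sign} of $v$ in $A$. For $j\leq m$,
$A\leq_jA'$ means that $A\subseteq A'$ and each node of $A$ of height at most
$j$ has the same sign in both. Note that $\leq_0$ is inclusion.
\end{definition}

\begin{lemma}\label{signs}
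\begin{enumerate}
\item Suppose that, in a family of subtrees, each node of height at most $j$
has the same sign in all members containing it. Then it has that sign in the
union. If $j<m$, a node of height $j+1$ is positive in the union if and only if
it is positive in some member.
\item If $A\leq_jA'$ are forests and $1\leq j\leq m$, there is a forest $A''$
with $A\leq_mA''$ and $A'\leq_{j-1}A''$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Induction on height.

2) Give one new child to each node of $A'\setminus A$ of height at least $j$.
The new nodes are childless, so their parents become positive. The descendants
of a node of $A'$ of height $<j$, or of a node of $A$ of height $j$, are
unchanged. If $v\in A$ has greater height, all its children outside $A$ are now
positive, so by induction $v$ has the sign which it had in $A$.
\end{proof}

Fix an almost disjoint family $\langle a_y:y\in L_{\omega_1}\rangle$ which is
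$\Sigma_1$ over $L_{\omega_1}$. A real $z$ {\em codes} the set
$X_z=\{y:a_y\cap z\mbox{ is finite}\}$. Any subset of $L_{\omega_1}$ can be
coded by $\sigma$-centered forcing \cite{MaSo}. For $k\leq n$ let
$z^{(k)}\in(2^{\omega_1})^k$ be the sequence whose $i$-th entry is the
characteristic function of $\{\gamma:(i,\gamma)\in X_z\}$. We also say that $z$
codes $z^{(k)}$.

\begin{proposition}\label{complexity}
Suppose that in a ccc extension of $W$ the set
$K=\{(\gamma,K_\gamma):\gamma<\omega_1\}$ is coded by a real. Let $A^*$ be the
subtree of all $v$ for which $b_v$ is coded by a real. Then
\[S=\{z:z^{(1)}=b_v\mbox{ for a root $v$ which is positive in }A^*\}\]
is a $\Sigma^1_{n+1}$ set.
\end{proposition}

\begin{proof}
Let $a$ code $K$. Then $z^{(k)}$ is a branch if and only if
$z^{(k)}|\gamma\in Y$ for all $(\gamma,Y)\in X_a$. So the relation
$R_k(z,y)$, ``$y^{(k+1)}$ is a branch extending $z^{(k)}$'', is $\Pi_1$ over
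$H(\omega_1)$, that is $\Pi^1_2$. Put
\[\varphi_1(z)\equiv(\exists y)R_{n-1}(z,y),\qquad
\varphi_{j+1}(z)\equiv(\exists y)(R_{n-j-1}(z,y)\ \&\ \neg\varphi_j(y)).\]
The formula $\varphi_j$ is $\Sigma^1_{j+2}$. By \ref{kurepa}(2) it says that
$z^{(n-j)}=b_v$ for some $v$ which is positive in $A^*$. So $\varphi_m$ defines
$S$.
\end{proof}

We reserve one root $\rho_*$, whose branch will never be coded, and write
$b_{\rho_*}=\langle T\rangle$. Thus $T\in2^{\omega_1}$, and all its proper
initial segments are in $L$.

\begin{theorem}\label{two}
Let $n=2$. Some ccc extension of $W$ satisfies $\con=\aleph_2$,
$\MA(\Sigma^1_2)$, and $\neg\MA_{\omega_1}(Q)$ for a $\sigma$-centered
$\Pi^1_2$ forcing notion $Q$.
\end{theorem}

\begin{proof}
Fix in $L$ distinct roots $\rho_\xi\neq\rho_*$ for $\xi<\omega_1$, and let
$A_0$ be the forest they generate. Iterate over $W$ with finite support. At
stage $0$ code $K$ and all $b_{\rho_\xi}$ by a finite support product in
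$W_{A_0}$. At stage $1+\xi<\omega_1$ code $b_{\rho_\xi\conc0}$ if $T(\xi)=1$,
and do nothing otherwise. Continue up to $\omega_2$ with a
$\Sigma^1_2$-iteration forcing $\MA(\Sigma^1_2)$ and $\con=\aleph_2$.

The first $\omega_1$ iterands lie in $W$, so by Shoenfield's theorem the
discussion following \ref{restrict} applies. Every real is therefore added by
some $P_X$, with $X\ni0$ countable and self-contained. Since $W$ has no new
countable sequences of ordinals, $P_X\in W_A$ for the forest
\[A=A_0\cup\{\rho_\xi\conc0:1+\xi\in X\ \&\ T(\xi)=1\}.\]
By \ref{kurepa}(3), $\rho_\xi$ is positive in $A^*$ exactly when $T(\xi)=1$.
Let $z_\xi$ be the code of $b_{\rho_\xi}$ added at stage $0$, and let $S$ be as
in \ref{complexity}. An $F_\sigma$ set agreeing with $S$ on the $z_\xi$ would
put $T$ into some $W_A[G\cap P_X]$, contrary to \ref{kurepa}(3). So
$\MA_{\omega_1}(Q^S)$ fails.
\end{proof}

\section{Stable systems}

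From now on $n\geq3$, so $m\geq2$. We need ccc extensions of the models $W_A$
which are elementary in one another and can be amalgamated. All objects are
chosen in $L$ as names, and assertions about their values are meant to be
forced. The ccc always refers to $W$ and its extensions, not to $W_A$.

We first describe small pieces of the quotient $\K/g_A$. A {\em block over
$A$} is a set
\[J=\{w_\xi\conc w:\xi<\omega_1,\ w\in E^{<\omega}\}\cap I,\]
where $\langle w_\xi\rangle\in L$ is a one-to-one sequence of nodes outside $A$
whose parents $v_\xi$ lie in $A$, and $E\subseteq\omega_3$ is enumerated in $L$
in type $\omega_1$. Its {\em type} is
$\bar c=\langle b_{v_\xi}:\xi<\omega_1\rangle$. By the lifting argument of
\ref{kurepa}(1), $\K_{A\cup J}/g_A$ is equivalent to the following forcing,
ordered as in $\K$. A condition is a pair $(\delta,f)\in L$, where $f$ maps a
countable initial part of $J$ into $K_\delta$, preserving lengths and initial
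segments, and $f(w_\xi)$ extends $b_{v_\xi}|\delta$. Reindexed by the given
enumerations, this becomes a forcing notion $\s(\bar c)\subseteq L_{\omega_1}$
defined from $K$ and $\bar c$ alone. The union of disjoint blocks of types
$\bar c,\bar d$ with the same $E$ is a block of type $\bar c\oplus\bar d$, the
interleaving of the two sequences. Let $U\in W$ be the set of all types of
blocks over forests.

\begin{definition}
A {\em system} is a pair $s=(A,B)$, where $A$ is a forest and $B$ is a
$\K_A$-name for a complete Boolean algebra of size at most $\aleph_2$, on a
subset of $\omega_3$, which $\K$ forces to be ccc. For $G$ which is $B$-generic
over $W$ put
\[N_s=W_A[G],\qquad H_s=(H(\omega_2)^{N_s},\in,U\cap N_s).\]
A system $s'=(A',B')$ {\em extends} $s$ if $A\subseteq A'$ and $B\lessdot B'$.
The extension is {\em strong} if $A\leq_mA'$.

Let $\C_0$ be the class of all systems. Let $\C_{k+1}$ consist of those
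$s\in\C_k$ such that $H_s\prec_{\Sigma_{k+1}}H_{s'}$ for every strong extension
$s'\in\C_k$ of $s$. A system is {\em stable} if it belongs to every $\C_k$.
\end{definition}

Completions and complete subalgebras of these ccc algebras are the same in
$W_A$ and $W$, since the two models have the same countable sequences of
ordinals. Automorphisms of $I$ act on $\K$ and on systems. They fix the names
for $K$ and $U$, so they preserve stability. Each node of positive height has
$\aleph_3$ children. Hence, given an extension $(A',B')$ of $(A,B)$ and a
forest $X\supseteq A$, an automorphism fixing $A$ pointwise turns it into an
extension with $A'\cap X=A$. We call this {\em moving} the extension.

The classes $\C_k$ and the proof of the next lemma are adapted from the classes
$\C^n_\kappa$ of \cite{RoSh}.

\begin{lemma}\label{exist}
Every system has a stable strong extension.
\end{lemma}

\begin{proof}
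If $s,s'\in\C_k$ and $s'$ strongly extends $s$, then
$H_s\prec_{\Sigma_k}H_{s'}$ by definition. By a {\em chain} we mean a sequence
$\langle s_\xi:\xi\leq\omega_2\rangle$ of strong extensions, with unions of
forests and direct limits of algebras at limit stages. These limits are strong
extensions by \ref{signs}(1). By the $\aleph_2$-cc,
$H_{s_{\omega_2}}=\bigcup_{\xi<\omega_2}H_{s_\xi}$. We prove by induction on
$k$:
\begin{description}
\item[$(\alpha)$] if cofinally many terms of a chain below $\omega_2$ are in
$\C_k$, so is $s_{\omega_2}$;
\item[$(\beta)$] every system has a strong extension in $\C_k$.
\end{description}
For $k=0$ both are trivial. Assume them for $k$.

For $(\alpha)$, we know that $s_{\omega_2}\in\C_k$. Let $s'\in\C_k$ strongly
extend it. Cofinally many $H_{s_\xi}$ are $\Sigma_{k+1}$-elementary in both
$H_{s_{\omega_2}}$ and $H_{s'}$, so
$H_{s_{\omega_2}}\prec_{\Sigma_{k+1}}H_{s'}$.

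For $(\beta)$, build a chain from the given system with all successor terms in
$\C_k$. As $\aleph_2^{\aleph_1}=\aleph_2$ in $L$, bookkeeping lets us consider
every triple $(p,\varphi,\tau)$ arising along the chain, where $p$ is a
condition of $\K_{A_\xi}*B_\xi$, $\varphi$ is $\Sigma_{k+1}$, and $\tau$ is a
nice name for a code of a member of $H_{s_\xi}$. If the current system has a
strong extension $s'\in\C_k$ in which a condition below $p$ forces
$H_{s'}\models\varphi(\tau)$, take such an $s'$ as the next term.

Now $s_{\omega_2}\in\C_k$. Let $s'\in\C_k$ strongly extend it, and suppose that
$p'$ forces $\varphi(\tau)$ to hold in $H_{s'}$ and fail in $H_{s_{\omega_2}}$.
Some condition $p$ for $s_{\omega_2}$, compatible with $p'$, forces the
failure. When $(p,\varphi,\tau)$ was considered, $s'$ was an available choice.
So a condition below $p$ forces $\varphi(\tau)$ in some $H_{s_{\xi+1}}$, and
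hence in its $\Sigma_k$-elementary extension $H_{s_{\omega_2}}$. This
contradiction shows $s_{\omega_2}\in\C_{k+1}$.

Finally, take a chain which meets every $\C_k$ cofinally often.
\end{proof}

\begin{lemma}\label{correct}
Let $s=(A,B)$ and $s'=(A',B')$ be stable.
\begin{enumerate}
\item If $A\leq_jA'$, it is forced that if $B\lessdot B'$ then $N_s$ is
$\Sigma^1_{j+2}$-correct in $N_{s'}$.
\item If $A\leq_mA'$, it is forced that if $B\lessdot B'$ then
$H_s\prec H_{s'}$.
\item In $N_s$ every subset of $L_{\omega_1}$ is coded by a real.
\end{enumerate}
\end{lemma}

\begin{proof}
1) We use a sandwich argument, by induction on $j$. The case $j=0$ is
Shoenfield's theorem. For $j\geq1$ take $A''$ from \ref{signs}(2). Let $B^*$
name $B'$ if $B\lessdot B'$, and $B$ otherwise. Let $s''$ be a stable strong
extension of $(A'',B^*)$. It strongly extends $s$, so $H_s\prec H_{s''}$. If
$B\lessdot B'$, the inductive hypothesis makes both inclusions
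$N_s\subseteq N_{s'}\subseteq N_{s''}$ $\Sigma^1_{j+1}$-correct. So a
$\Sigma^1_{j+2}$ statement about reals of $N_s$ passes up along each of them,
and it passes down from $N_{s''}$ to $N_s$.

2) The same argument with $A''=A'$ proves $\Sigma_k$-elementarity for all such
pairs, by induction on $k$.

3) Given a name for the set, code it by $\sigma$-centered forcing, pass to a
stable strong extension, and use elementarity.
\end{proof}

\begin{lemma}\label{psi}
There is a formula $\psi$, with parameter $K$, such that for every system $s$
and real $e\in N_s$ we have $H_s\models\psi(e)$ if and only if $e$ is good and
$Q_e$ is ccc in $W[G]$.
\end{lemma}

\begin{proof}
Let $\psi(e)$ say that $e$ is good and that, for all $\bar c\in U$ and
$Y\subseteq Q_e$ of size $\aleph_1$, no condition of $\s(\bar c)$ forces $Y$ to
have an uncountable pairwise $\perp_e$ subset. Recall that $W[G]$ is a generic
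extension of $N_s$ by the $\aleph_2$-cc forcing $\K/g_A$, with the same reals.
So an antichain of size $\aleph_1$ in $W[G]$ is covered by such a $Y\in N_s$
and is added by a block. Conversely, each $\bar c\in U\cap N_s$ is the type of
$\aleph_3$ disjoint blocks over $A$. By density, every condition of
$\s(\bar c)$ belongs to the generic filter on one of them.
\end{proof}

Given a name $e$ for a real of $N_s$, let $Q(s,e)$ be $Q_e^{N_s}$ if
$H_s\models\psi(e)$, and the trivial forcing otherwise. Thus $(A,B*Q(s,e))$ is
a system. In the situation of \ref{correct}(2), Lemma \ref{basic}(1) gives
\[B*Q(s,e)\lessdot B'*Q(s',e).\]
The projection of $p\in B'$ to $B*Q(s,e)$ is its projection $h(p)$ to $B$,
since $(b,\dot q)$ is compatible with $p$ whenever $0\neq b\leq h(p)$.

\begin{proposition}\label{amalgam}
Let $s=(A,B)$ be stable, and let $s'=(A',B')$ and $(A^\circ,C)$ be extensions
of $s$ with $A^\circ\cap A'=A$.
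\begin{enumerate}
\item If $s'$ is stable, $A\leq_mA'$ and $B*Q(s,e)\lessdot C$, then the amalgam
of $B'*Q(s',e)$ and $C$ over $B*Q(s,e)$ is ccc.
\item If $A\leq_1A'$, then $B'\otimes_BC$ is ccc.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Let $G'$ be $B'$-generic over $W$, and put $G=G'\cap B$, $Q=Q(s,e)$ and
$Q'=Q(s',e)$. In $W_{A^\circ}[G]$ choose, for $c,c'\in C$, a countable antichain
$a(c,c')\subseteq Q$ whose join is the projection of $(c\wedge c')/G$ to the
completion of $Q$. Fix in $N_s$ a name which is forced to be such a function.
Call a sequence $\langle(q_i,c_i):i<\omega_1\rangle$ {\em bad for $Q'$} if
\begin{itemize}
\item $q_i\in Q'$ extends a member of $a(c_i,c_i)$, and
\item for $i\neq j$, no condition of $Q'$ extends $q_i$, $q_j$ and a member of
$a(c_i,c_j)$.
\end{itemize}
By $(\otimes)$, the quotient of the amalgam by $G'$ fails the ccc exactly when
$W[G']$ has a bad sequence for $Q'$. A bad sequence for $Q$, defined in the
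same way, gives an uncountable antichain in $C/G$. Since $C$ is forced to be
ccc, no condition of $\K/g_A$ forces over $N_s$ that there is one.

Suppose that $W[G']$ has a bad sequence for $Q'$. Cover its $c_i$ by a set
$Z\in L$ of size $\aleph_1$, which we identify with $\omega_1$; let $a$ take
the empty value outside $C$. The name for $a\rest Z^2$ needs only $\aleph_1$
nodes of $A^\circ\setminus A$. As $A^\circ\cap A'=A$, there are disjoint blocks
$J_0,J_1$ over $A'$, with the same $E$, such that $J_0$ is a block over $A$
containing these nodes and $J_0\cup J_1$ adds the bad sequence to $N_{s'}$. Let
$\bar c$ be the type of $J_0$. Our name for $a\rest Z^2$ becomes an
$\s(\bar c)$-name $\dot a\in H_s$, and $H_{s'}$ satisfies:
\begin{quote}
for some $\bar d\in U$, some condition of $\s(\bar c\oplus\bar d)$ forces that
there is a bad sequence for $Q'$ with respect to $\dot a$.
\end{quote}
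This is a first order statement about $K,e,\bar c,\dot a$. Indeed, the names
involved mention only $\aleph_1$ members of $Q'$, and the order and the
compatibility of triples in $Q'$, restricted to these, are definable elements
of $H_{s'}$. So $H_s$ satisfies the same statement for $Q$. Realize its witness
$\bar d$ by a block over $A$ disjoint from $J_0$, with the same $E$. Then some
condition of $\K/g_A$ forces a bad sequence for $Q$, a contradiction.

2) By \ref{signs}(2) there is a forest $A''\supseteq A'$ with $A\leq_mA''$. Its
new nodes can be taken outside $A^\circ$. Take a stable strong extension of
$(A'',B')$, move it so that its forest meets $A^\circ$ in $A$, and apply 1)
with the trivial forcing.
\end{proof}

\begin{corollary}\label{invariance}
Let $s=(A,B)$ be stable, and let $s_i=(A_i,B_i)$, $i=1,2$, be stable extensions
of $s$. Suppose that $A\leq_{m-1}A_i$ and that every root in $A$ has the same
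sign in $A_1$ as in $A_2$. Fix a generic for $\K_A*B$ and a real $e\in N_s$. If
some condition in the quotient of $\K_{A_1}*B_1$ forces
$H_{s_1}\models\psi(e)$, then every condition in the quotient of
$\K_{A_2}*B_2$ forces $H_{s_2}\models\psi(e)$.
\end{corollary}

\begin{proof}
Move $s_2$ so that $A_1\cap A_2=A$. By \ref{amalgam}(2) and \ref{signs}(1),
$(A_1\cup A_2,B_1\otimes_BB_2)$ is a system strongly extending both $s_i$. Let
$s_3$ be a stable strong extension of it, so that $H_{s_i}\prec H_{s_3}$.

It remains to see that any two conditions $(k_i,b_i)$ from the two quotients
are compatible in the forcing of $s_3$. Strengthen them within the quotients so
that $k_i$ decides the projection $\beta_i\in B$ of $b_i$. Both $\beta_i$
belong to the generic. Take $k\in g_A$ which forces
$\beta_1\wedge\beta_2\neq0$ and extends the restrictions of both $k_i$. Lifting
$k_1$ and $k_2$ over $k$ gives a condition forcing $b_1\wedge b_2\neq0$.
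\end{proof}

\section{Separating the axioms}

We now build a model whose reals come from a directed family of stable systems.
None of them will contain $T$, but together they will record $T$ in the signs
of certain roots. The difficulty is that \ref{amalgam}(1) needs all signs to
agree. So before forcing with a $\Sigma^1_n$ forcing notion we temporarily make
more roots positive, and afterwards we restore the signs. Recording $T$ as a
cut in a lexicographic order will ensure that the temporary change does not
destroy the forcing notion.

Let $D=2^{<\omega_1}$, and write $|t|$ for the length of $t\in D$. For
$x\in D$ and $t\in2^{\leq\omega_1}$ write $x<t$ if, for some $\gamma$,
$x\rest\gamma=t\rest\gamma$, $x(\gamma)=0$ and $t(\gamma)=1$. Fix in $L$
distinct roots $\rho_x\neq\rho_*$ for $x\in D$. For $u\in D$ let $T_u$ be $T$
with its initial segment of length $|u|$ replaced by $u$.

\begin{definition}
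Let $r\in D$. An {\em array above $r$} is a family
$\langle s^t=(A^t,B^t):r\subseteq t\in D\rangle\in L$ of systems such that:
\begin{description}
\item[(A1)] $s^{t'}$ extends $s^t$ when $t\subseteq t'$, and each $A^t$
contains all the $\rho_x$ but not $\rho_*$;
\item[(A2)] each node other than the $\rho_x$ has the same sign in all $A^t$
containing it;
\item[(A3)] for $u\supseteq r$, the algebra
$B^{[u]}=\bigcup\{B^t:r\subseteq t\subset T_u\}$ is ccc.
\end{description}
Put $A^\infty=\{\rho_*\}\cup\bigcup_tA^t$. The array is {\em safe} if
$B^{[u]}\otimes_{B^t}C$ is ccc whenever $r\subseteq t\subseteq u$ and
$(A^\circ,C)$ is an extension of $s^t$ with $A^\circ\cap A^\infty=A^t$.
\end{definition}

Being a ccc union of an $\omega_1$-chain, $B^{[u]}$ is complete. So
$(A^\infty,B^{[u]})$ is a system, and it extends $s^t$ for
$r\subseteq t\subseteq u$. By \ref{signs}(1), $A^t\leq_{m-1}A^\infty$. Note
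also that $T_{u'}=T_u$ whenever $u\subseteq u'\subset T_u$.

\begin{lemma}\label{close}
Given a safe array $\langle s^t\rangle$ above $r$ and a forest
$X\supseteq A^\infty$, there is an array
$\langle\hat s^t=(\hat A^t,\hat B^t)\rangle$ above $r$ such that:
\begin{enumerate}
\item $\hat s^t$ is a stable strong extension of $s^t$ and $\hat A^t\cap X=A^t$;
\item if $t\subseteq t'$ and $p\in B^{t'}$, the projections of $p$ to
$\hat B^t$ and to $B^t$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Proceed along a well-ordering of the indices which extends inclusion. At $t$,
let $C^t$ be the direct limit of the chain
\[\langle B^t\otimes_{B^y}\hat B^y:r\subseteq y\subsetneq t\rangle,\]
with $C^r=B^r$. The terms are ccc by safety and there are countably many of
them, so $C^t$ is ccc. By \ref{signs}(1), the system
\[\Big(A^t\cup\bigcup_{r\subseteq y\subsetneq t}\hat A^y,\ C^t\Big)\]
strongly extends $s^t$ and keeps the signs of all nodes other than the
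$\rho_x$. Here we use that a $\rho_x$ which is positive in $\hat A^y$ is
positive in $A^y$, and hence in $A^t$. Let $\hat s^t$ be a stable strong
extension of this system, moved so that its new nodes avoid $X$ and all nodes
used so far. This gives (A1), (A2) and 1), and 2) follows from $(\otimes)$.

For (A3), consider the algebras $B^{[u]}\otimes_{B^t}\hat B^t$ for
$r\subseteq t\subset T_u$. They are ccc by safety. They form a regular chain,
because at a limit $t$ the direct limit of the earlier terms is
$B^{[u]}\otimes_{B^t}C^t$. Their union is therefore ccc, and it contains
$\hat B^{[u]}$.
\end{proof}

We call this operation {\em stabilizing}. We always let $X$ contain all nodes
used earlier in the construction.

At a limit stage of cofinality $\omega_1$, the direct limits for fixed $t$ need
not form a safe array. We shall instead let each $t$ go back to an earlier
stage. This is organized by a familiar consequence of $\square_{\omega_1}$
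(cf.\ the function $\rho$ of \cite{To2}).

\begin{lemma}\label{square}
In $L$ there are sets $X^\delta_\alpha\subseteq\alpha$, for $\delta<\omega_1$
and $\alpha<\omega_2$, such that:
\begin{enumerate}
\item they increase with $\delta$ and $\bigcup_\delta X^\delta_\alpha=\alpha$;
\item if $\beta\in X^\delta_\alpha$ then
$X^\delta_\beta=X^\delta_\alpha\cap\beta$, and
$X^\delta_{\alpha+1}=X^\delta_\alpha\cup\{\alpha\}$;
\item if $\alpha>0$ then $0\in X^\delta_\alpha$, and either $X^\delta_\alpha$
has a largest element, or it is cofinal in $\alpha$ and
${\rm cf}(\alpha)=\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\langle C_\alpha\rangle$ be a $\square_{\omega_1}$-sequence. For limit
$\alpha$ let $E^\delta_\alpha$ consist of $0$ and the limit points
$\gamma<\alpha$ of $C_\alpha$ with ${\rm otp}(C_\gamma)\leq\delta$. It is
countable and closed in $\alpha$. We define the sets by induction, requiring
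also $E^\delta_\alpha\subseteq X^\delta_\alpha$ for limit $\alpha$.

At a limit $\alpha$, coherence of the square sequence shows that the sets
$X^\delta_\gamma\cup\{\gamma\}$, for $\gamma\in E^\delta_\alpha$, end-extend
one another. Let $Y^\delta$ be their union. If the limit points of $C_\alpha$
are cofinal in $\alpha$, put $X^\delta_\alpha=Y^\delta$. Otherwise take a
cofinal sequence $\gamma_0<\gamma_1<\cdots$ with
$\gamma_0=\max\bigcup_\delta E^\delta_\alpha$. Choose $\delta^*$ such that
$\gamma_0\in E^{\delta^*}_\alpha$ and $\gamma_k\in X^{\delta^*}_{\gamma_{k+1}}$
for all $k$. Put $X^\delta_\alpha=Y^\delta$ for $\delta<\delta^*$, and
$X^\delta_\alpha=\bigcup_kX^\delta_{\gamma_k}$ for $\delta\geq\delta^*$.
\end{proof}

\begin{theorem}\label{main}
Let $n\geq3$. Some ccc extension of $W$ satisfies $\con=\aleph_2$,
$\MA(\Sigma^1_n)$, and $\neg\MA_{\omega_1}(Q)$ for a $\sigma$-centered
$\Pi^1_n$ forcing notion $Q$.
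\end{theorem}

\begin{proof}
In $L$ we construct arrays $\langle s^t_\alpha:t\in D\rangle$ of stable
systems, for $\alpha<\omega_2$, with the following properties.
\begin{description}
\item[(I1)] $\rho_x$ is positive in $A^t_\alpha$ if and only if $x<t$. Every
other node has one sign in all the forests $A^t_\alpha$ containing it.
\item[(I2)] For each $u$, the algebras $B^{[u]}_\alpha$ form a regular chain.
\item[(I3)] If $\beta\in X^{|t|}_\alpha$, then $s^t_\alpha$ extends $s^t_\beta$
and $A^t_\alpha\cap A^\infty_\beta=A^t_\beta$. Moreover, for $t'\supseteq t$ and
$p\in B^{t'}_\beta$, the projections of $p$ to $B^t_\alpha$ and to $B^t_\beta$
are equal.
\end{description}

\noindent{\bf Bookkeeping.} A {\em task} at stage $\alpha$ is a pair $(r,e)$,
where $r\in D$ has last entry $0$ and $e$ names a real of $N_{s^r_\alpha}$. We
arrange the following.
\begin{description}
\item[$(*)$] For all $\beta,t$ and every nice name $e$ for a real of
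$N_{s^t_\beta}$ there is $\delta$ such that, for every $r\supseteq t$ of length
at least $\delta$ with last entry $0$, the task is $(r,e)$ at unboundedly many
stages $\alpha$ with $\beta\in X^\delta_\alpha$.
\end{description}
There are $\aleph_2$ triples $(\beta,t,e)$, so we may reserve disjoint unbounded
sets of stages for them in advance. Within the set for $(\beta,t,e)$, a single
$\delta$ satisfies $\beta\in X^\delta_\alpha$ for unboundedly many $\alpha$.
Split these stages into $\aleph_1$ unbounded sets, one for each $r$.

\medskip\noindent{\bf Stage $0$.} Take trivial algebras and the forests
generated by all the $\rho_x$ and the nodes $\rho_x\conc0$ for $x<t$. This
array is safe. Stabilize it.

\medskip\noindent{\bf From $\alpha$ to $\alpha+1$.} If there is no task, change
nothing. Otherwise let it be $(r,e)$, and let $r^+$ be $r$ with its last entry
changed to $1$. For $t\not\supseteq r$ put $s^t_{\alpha+1}=s^t_\alpha$. Above
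$r$ we take two steps.

First, for each $x<r^+$ choose an unused child of $\rho_x$, and add all these
children to each $A^t_\alpha$ with $t\supseteq r$. Keep the algebras. The
resulting array is safe, by \ref{amalgam}(2) applied to the old array above
$r$. Stabilize it and call the result $\langle\tilde s^t\rangle$. For
$t\supseteq r$, $x<t$ implies $x<r^+$. Hence
\[\rho_x\mbox{ is positive in }\tilde A^t\quad\mbox{ if and only if }\quad
x<r^+. \tag{$**$}\]
As this does not depend on $t$, we have $\tilde A^t\leq_m\tilde A^\infty$, and
the extensions within this array are strong.

Second, for each child $w\in\tilde A^\infty\setminus A^\infty_\alpha$ of one of
the $\rho_x$, choose an unused child $w'$ of $w$. Let $\bar A^t$ be
$\tilde A^t$ together with the $w'$ for such $w\in\tilde A^t$. These $w$ are
now positive, so each $\rho_x$ has the sign which it had in $A^t_\alpha$. No
other sign has changed. Put
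\[\bar B^t=\tilde B^t*Q(\tilde s^t,e).\]

\begin{claim}
$\langle(\bar A^t,\bar B^t):t\supseteq r\rangle$ is a safe array.
\end{claim}

\noindent{\em Proof of the claim:} (A2) was just checked, and (A1) follows from
the remarks after \ref{psi}. Fix $u\supseteq r$ and a stable strong extension
$s'=(A',B')$ of $(\tilde A^\infty,\tilde B^{[u]})$. By \ref{correct}(2), every
$\bar B^t$ with $r\subseteq t\subset T_u$ is a complete subalgebra of the ccc
algebra $B'*Q(s',e)$. Hence so is $\bar B^{[u]}$, which gives (A3).

Now let $r\subseteq t\subseteq u$, and let $(A^\circ,C)$ extend
$(\bar A^t,\bar B^t)$ with $A^\circ\cap\bar A^\infty=\bar A^t$. Then
$A^\circ\cap\tilde A^\infty=\tilde A^t$, so we may move $s'$ to get
$A^\circ\cap A'=\tilde A^t$. Safety follows from \ref{amalgam}(1). The claim is
proved.

\medskip
Stabilize this array to obtain $s^t_{\alpha+1}$ for $t\supseteq r$. Clauses
(I1) and (I2) hold. Each step used new nodes and preserved projections, so (I3)
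holds for the pair $\alpha,\alpha+1$. For the other members of
$X^{|t|}_{\alpha+1}$ it follows from (I3) at $\alpha$.

\medskip\noindent{\bf Limit stages.} Let $s^t=(A^t,B^t)$ be the limit of the
systems $s^t_\beta$ for $\beta\in X^{|t|}_\alpha$: the union of the forests and
the direct limit of the algebras.

\begin{claim}
$\langle s^t:t\in D\rangle$ is a safe array, $B^{[u]}$ is the direct limit of
the $B^{[u]}_\beta$ for $\beta<\alpha$, and {\rm(I1)} and {\rm(I3)} hold with
$s^t$ in place of $s^t_\alpha$.
\end{claim}

\noindent{\em Proof of the claim:} The assertions about forests follow from
\ref{signs}(1), \ref{square} and the inductive hypothesis. Fix $t\subseteq u$
and put $X=X^{|t|}_\alpha$. Let $E$ be the direct limit of the $B^{[u]}_\beta$
for $\beta<\alpha$. It is ccc by (I2).

If $X$ has a largest element $\beta$, then $s^t=s^t_\beta$ and $B^t\lessdot E$.
Otherwise $X$ is cofinal in $\alpha$. By \ref{square}(2) and (I3), the
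projections $h_\beta:B^{[u]}_\beta\to B^t_\beta$, for $\beta\in X$, extend one
another. So again $B^t\lessdot E$, and the projection of $E$ to $B^t$ extends
each $h_\beta$. This proves (A1) and (I3). By \ref{square}(1), $B^{[u]}$
contains every $B^{[u]}_\beta$, so it equals $E$.

For safety let $(A^\circ,C)$ extend $s^t$ with $A^\circ\cap A^\infty=A^t$. If
$X$ has a largest element, then $s^t$ is stable and \ref{amalgam}(2) applies.
Otherwise ${\rm cf}(\alpha)=\omega$. The nonzero elements $p\wedge c$ with
$p\in\bigcup_{\beta<\alpha}B^{[u]}_\beta$ and $c\in C$ are dense in
$E\otimes_{B^t}C$. Among $\aleph_1$ of them, uncountably many have
$p\in B^{[u]}_\beta$ for one $\beta\in X$. Two of these, $p\wedge c$ and
$p'\wedge c'$, are compatible if and only if
\[h_\beta(p\wedge p')\wedge c\wedge c'\neq0.\]
This is also the criterion for compatibility in
$B^{[u]}_\beta\otimes_{B^t_\beta}C$. That algebra is ccc by \ref{amalgam}(2),
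because $A^\circ\cap A^\infty_\beta=A^t_\beta$. The claim is proved.

\medskip
Stabilize this array to obtain $\langle s^t_\alpha\rangle$. This finishes the
construction.

\medskip\noindent{\bf The model.} The algebra
$\bigcup_{\alpha<\omega_2}B^{[\emptyset]}_\alpha$ is ccc and has size at most
$\aleph_2$. Let $G$ be generic for it over $W$, and let $M=W[G]$. Then
$\con\leq\aleph_2$ in $M$. For $t\subset T$ write $N^t_\alpha$ for
$N_{s^t_\alpha}$. By (I3) and \ref{square}(1), the systems $s^t_\alpha$ with
$t\subset T$ form a directed family with least element $s^\emptyset_0$. Every
real of $M$ belongs to some $N^t_\alpha$. By (I1) and \ref{correct}(1) with
$j=m-1$, all inclusions in this family are $\Sigma^1_n$-correct. Hence every
$N^t_\alpha$ is $\Sigma^1_n$-correct in $M$. By \ref{kurepa}(3), no
$N^t_\alpha$ contains $T$.

\begin{claim}
In $M$, $\MA_{\omega_1}(Q)$ holds for every ccc $\Sigma^1_n$ forcing notion $Q$.
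\end{claim}

\noindent{\em Proof of the claim:} Let $Q=Q_e$ with $e$ good, and say
$e\in N^{t_0}_\beta$. Put $s=(A,B)=s^{t_0}_\beta$, and use the letter $e$ also
for a nice name of this real. Define in $N_s$ the set $Y$ of those $y\in D$ for
which there is a stable extension $s_1=(A_1,B_1)$ of $s$ such that
\begin{itemize}
\item $\rho_x$ is positive in $A_1$ if and only if $x<y$, and all other nodes
of $A$ keep their signs;
\item some condition in the quotient of $\K_{A_1}*B_1$ by the generic for $s$
forces $H_{s_1}\models\psi(e)$.
\end{itemize}
If $t_0\subseteq t\subset T$, then $e$ is good in $N^t_\beta$ by
\ref{basic}(1). Also $Q_e$ is ccc in $W[G\cap B^t_\beta]$, since an antichain
there is an antichain in $M$. So $s^t_\beta$ witnesses $t\in Y$, by \ref{psi}.

Thus for $\delta\geq|t_0|$, $T(\delta)=1$ implies $(T\rest\delta)\conc1\in Y$.
If the converse held for all large $\delta$, we could compute $T$ in $N_s$ by
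recursion from $Y$ and an initial segment. Hence there are arbitrarily long
$r\subset T$ with last entry $0$ such that $r^+\in Y$.

Given $\aleph_1$ dense subsets of $Q$, take $\A$ as in \ref{basic}(2). By $(*)$
we find such an $r\supseteq t_0$ and a stage $\alpha$ with task $(r,e)$ and
$\beta\in X^{|r|}_\alpha$. We take $\alpha$ so large that each member of $\A$
is a countable set in some $N^t_\alpha$ with $r\subseteq t\subset T$.

Consider the systems $\tilde s^t$ of that stage. The system $\tilde s^r$ is a
stable extension of $s$. By $(**)$, Corollary \ref{invariance} applies to it
and a witness for $r^+\in Y$. Therefore $\psi(e)$ holds in $H_{\tilde s^r}$,
and so in $H_{\tilde s^t}$ for all $r\subseteq t\subset T$. It follows that $G$
provides filters $\Gamma^t$ on $Q_e^{N_{\tilde s^t}}$, generic over
$N_{\tilde s^t}$ and increasing with $t$. Let
$\Lambda=\bigcup\A\cap\bigcup_t\Gamma^t$.

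Each $N^t_\alpha$ is $\Sigma^1_n$-correct in $M$. It is also
$\Sigma^1_n$-correct in $N_{\tilde s^t}$, because
$A^t_\alpha\leq_{m-1}\tilde A^t$. The code $e$ is good in all three models, so
\ref{basic}(1) applies to both inclusions. Hence each member of $\A$ is a
maximal antichain of $Q_e^{N_{\tilde s^t}}$ for some $t$, and $\Lambda$ meets
it. Any two members of $\Lambda$ lie in one $N^t_\alpha$ and in $\Gamma^t$, so
they are compatible in $M$. By the choice of $\A$, $\Lambda$ generates the
required filter. The claim is proved.

\medskip
Applied to Cohen forcing, the claim gives $\con=\aleph_2$. So
$\MA(\Sigma^1_n)$ holds in $M$.

Finally, $K$ is coded in $M$ by \ref{correct}(3). By that lemma and
\ref{kurepa}(3), the nodes whose branches are coded in $M$ are exactly those of
\[A^*=\bigcup\{A^t_\alpha:t\subset T,\ \alpha<\omega_2\}.\]
By (I1) and \ref{signs}(1), $\rho_x$ is positive in $A^*$ if and only if $x<T$.
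Choose in $N^\emptyset_0$ a sequence of codes $z_x$ for the $b_{\rho_x}$. For
the $\Sigma^1_{n+1}$ set $S$ of \ref{complexity} we have $z_x\in S$ if and only
if $x<T$.

Suppose that an $F_\sigma$ set agrees with $S$ on $\{z_x:x\in D\}$. Its code
lies in some $N^t_\alpha$, which then contains $\{x\in D:x<T\}$. But
$T(\gamma)=1$ if and only if $(T\rest\gamma)\conc0<T$, so $T\in N^t_\alpha$, a
contradiction. By \ref{sep}, $\MA_{\omega_1}(Q^S)$ fails in $M$.
\end{proof}

A $\Pi^1_n$ forcing notion is $\Sigma^1_{n+1}$. So \ref{absolute}, \ref{two}
and \ref{main} together give the result announced in the introduction.

\begin{corollary}\label{final}
For every $n\geq1$ there is a cardinal preserving generic extension of $L$ in
which $\con=\aleph_2$, $\MA(\Sigma^1_n)$ holds, and $\MA_{\omega_1}(Q)$ fails
for a $\sigma$-centered $\Pi^1_n$ forcing notion $Q$. Hence, if ZFC is
consistent, there is no $n$ for which $\MA(\Sigma^1_n)$ implies
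$\MA(\Sigma^1_{n+1})$.\qed
\end{corollary}

\end{document}
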